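\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A direct proof that activation attains the Lov\'asz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ac\'{\i}n, Duan, Roberson, Sainz and Winter proved that for every graph $G$,
the ratio of the two sides of Lov\'asz's bound
\[
  \alpha(G\boxtimes H)\le\vartheta(G)\,\vartheta(H)
\]
can be brought arbitrarily close to $1$ by the choice of $H$. We give a short
proof that reads $H$ off an optimal solution of the programme defining
$\vartheta(G)$, and bounds $\vartheta(H)$ by the Cauchy--Schwarz inequality.
It needs no weighted graph parameters and no second characterization of
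$\vartheta$.

The same lines prove the corresponding result for Schrijver's and Szegedy's
variants of $\vartheta$. We also deduce that the difference of the two sides
can be made arbitrarily small, though not always zero.
\end{abstract}

\section{Independence number, strong product and the Lov\'asz number}
\label{sec:intro}
All graphs $G=(V,E)$ in this note are finite and simple, and have at least one
vertex. The notation $v\sim w$ means that $v$ and $w$ are equal or adjacent.
The \emph{independence number} $\alpha(G)$ is the largest size of a set of
pairwise non-adjacent vertices. The \emph{strong product} $G\boxtimes H$ is
the graph on $V(G)\times V(H)$ given by
\[
  (v,a)\sim(w,b)\quad\text{iff}\quad v\sim w\ \text{ and }\ a\sim b .
\]
Its independent sets are the zero-error codes for two noisy channels used in
parallel, a subject that goes back to Shannon~\cite{Shannon}.

To bound the size of such codes, Lov\'asz~\cite{Lovasz} introduced the number
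\[
  \vartheta(G)=\max\tr BJ\ \text{ s.t. }\ B\succeq0,\ \tr B=1,\
  B_{vw}=0\ \ \forall vw\in E,
\]
where every entry of $J$ is $1$. Writing $B$ as the Gram matrix of real vectors
$x_v$, not all zero, and dropping the normalization, this definition reads
\begin{equation}
  \label{eq:theta}
  \vartheta(G)=\max\frac{\|\sum_v x_v\|^2}{\sum_v\|x_v\|^2}
  \ \text{ s.t. }\ \ip{x_v}{x_w}=0\ \ \forall vw\in E .
\end{equation}
Placing the same unit vector on all vertices of an independent set, and $0$
elsewhere, shows $\alpha\le\vartheta$. Lov\'asz proved that $\vartheta$ is
multiplicative~\cite[Thm.~7]{Lovasz}, so that for all $G$ and $H$,
\begin{equation}
  \label{eq:lovasz}
  \alpha(G\boxtimes H)\le\vartheta(G\boxtimes H)=\vartheta(G)\,\vartheta(H).
\end{equation}

Ac\'{\i}n, Duan, Roberson, Sainz and Winter~\cite[Thm.~2]{ADRSW} discovered
that every $G$ can be ``activated'' by graphs $H$ for which (\ref{eq:lovasz})
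is asymptotically tight; see~\cite{AGT} for a later application. Their proof,
the only one we know of, first solves the problem for vertex-weighted graphs.
This step combines a formula for $\vartheta(G)$ as a maximum over orthonormal
representations~\cite{Lovasz}, a min-max formula for the weighted Lov\'asz
number~\cite{Knuth}, and the weighted form of (\ref{eq:lovasz}). (The weighted
duality involved is a case of the antiblocking theorem for theta
bodies~\cite{GLS}; Bu, Gu and Jaffe~\cite{BGJ} also obtain it from a maximum
and a min-max formula.) The weights are then removed with two lemmas
from~\cite{AFLS}: one controls the effect of perturbing them, and the other
shows that replacing integer weights by copies of vertices preserves $\alpha$,
$\vartheta$ and strong products.

\medskip
In Section~\ref{sec:main} we prove the theorem from (\ref{eq:theta}) and
(\ref{eq:lovasz}), without any of these five ingredients. The later sections
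are supplements, on which that proof does not depend.
Section~\ref{sec:exact} treats exact equality in (\ref{eq:lovasz}),
Section~\ref{sec:pm} carries the argument over to the variants
$\vartheta^\pm$, and Section~\ref{sec:discussion} has closing comments.

\section{Asymptotic activation from the definition of $\vartheta$}
\label{sec:main}
We want a graph $H$ with $\alpha(G\boxtimes H)$ large and $\vartheta(H)$ small.
An optimal solution $(x_v)$ of (\ref{eq:theta}) serves both purposes. It tells
us to take about $\|x_v\|^2$ copies of each vertex $v$ of the complement
$\overline G$, and tensoring with it bounds every solution of (\ref{eq:theta})
for the resulting graph.

\begin{theo}[{Cf.~Ac\'{\i}n \emph{et al.}~\cite[Thm.~2]{ADRSW}}]
  \label{thm:main}
  For every graph $G$ on $n$ vertices and every real $N\ge n$, there is a
  graph $H$ with
  \begin{equation}
    \label{eq:main}
    \alpha(G\boxtimes H)>N-n
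    \qquad\text{and}\qquad
    \vartheta(G)\,\vartheta(H)\le N .
  \end{equation}
  Consequently,
  \[
    \sup_H\frac{\alpha(G\boxtimes H)}{\vartheta(G\boxtimes H)}=1
    \qquad\text{and}\qquad
    \sup_H\frac{\alpha(G\boxtimes H)}{\vartheta(H)}=\vartheta(G).
  \]
\end{theo}

\begin{proof}
Let $(x_v)$ attain the maximum in (\ref{eq:theta}), scaled so that
$\sum_v\|x_v\|^2=N$. Then $x=\sum_vx_v$ has $\|x\|^2=N\vartheta(G)$.
Multiplying a single $x_v$ by $1+\varepsilon$ preserves the constraints, and
changes the numerator and denominator in (\ref{eq:theta}), to first order, by
$2\varepsilon\ip{x}{x_v}$ and $2\varepsilon\|x_v\|^2$. As the ratio is
stationary at $\varepsilon=0$,
\begin{equation}
  \label{eq:stationary}
  \ip{x}{x_v}=\vartheta(G)\,\|x_v\|^2\qquad\text{for all }v.
\end{equation}

Put $m_v=\lfloor\|x_v\|^2\rfloor$, so that $\sum_vm_v>N-n\ge0$. Let $H$ have
the vertices $(v,i)$ with $v\in V$ and $1\le i\le m_v$, where $(v,i)$ and
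$(w,j)$ are adjacent iff $v\not\sim w$. The vertices $(v,(v,i))$ form an
independent set in $G\boxtimes H$: if two of them have first coordinates
$v\sim w$, then their second coordinates are distinct and non-adjacent. Hence
$\alpha(G\boxtimes H)>N-n$.

Now let $(y_{v,i})$ attain the maximum in (\ref{eq:theta}) for $H$, with
$\sum_{v,i}\|y_{v,i}\|^2=1$. From here on $v$ runs over the vertices with
$m_v\ge1$. Set
\[
  y_v=\sum_{i=1}^{m_v}y_{v,i},\qquad y=\sum_vy_v,\qquad
  z=\sum_v\frac{x_v\otimes y_v}{\|x_v\|^2},
\]
so that $\|y\|^2=\vartheta(H)$. The terms of $z$ are pairwise orthogonal,
because $x_v\perp x_w$ if $vw\in E$, and $y_v\perp y_w$ if $v\not\sim w$.
By Pythagoras and Cauchy--Schwarz,
\begin{equation}
  \label{eq:z}
  \|z\|^2=\sum_v\frac{\|y_v\|^2}{\|x_v\|^2}
  \le\sum_v\frac{m_v}{\|x_v\|^2}\sum_{i=1}^{m_v}\|y_{v,i}\|^2\le1 .
\end{equation}
Using (\ref{eq:stationary}), and then Cauchy--Schwarz again, we get
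\[
  \vartheta(G)\,\vartheta(H)
  =\sum_v\frac{\ip{x}{x_v}}{\|x_v\|^2}\,\ip{y}{y_v}
  =\ip{x\otimes y}{z}
  \le\|x\|\,\|y\|
  =\sqrt{N\,\vartheta(G)\,\vartheta(H)} .
\]
Thus $\vartheta(G)\,\vartheta(H)\le N$, which proves (\ref{eq:main}). Both
suprema follow from (\ref{eq:lovasz}) and (\ref{eq:main}) as $N\to\infty$.
\end{proof}

\begin{remark}
Blowing up $\overline G$ and taking the diagonal as independent set is
Rosenfeld's construction~\cite{Rosenfeld}, adapted to $\vartheta$
in~\cite{ADRSW}. Up to scaling and the direction of rounding, our graphs are
the ones used there. The identity (\ref{eq:stationary}) is a known optimality
condition, which arises as the equality case in the proof
of~\cite[Thm.~5]{Lovasz}. Obtaining orthogonal tensors from a graph and its
complement is the idea of~\cite[Lemma~4]{Lovasz}. Our contribution is the
vector $z$, which applies these two facts directly to the unweighted graph $H$.
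The copying of vertices and the rounding are then both accounted for by the
factor $m_v/\|x_v\|^2\le1$ in (\ref{eq:z}).

The proof of (\ref{eq:main}) quotes no result about $\vartheta$.
Multiplicativity is needed only to bound the second supremum from above and to
pass between the two forms of the statement, as it is in~\cite{ADRSW}.
\end{remark}

\section{Near and exact equality in the Lov\'asz bound}
\label{sec:exact}
By (\ref{eq:main}), the two sides of (\ref{eq:lovasz}) can be made to differ by
less than $n$. It is asked in~\cite[Eq.~(4)]{ADRSW} whether they can always be
made equal. A careful choice of $N$ comes arbitrarily close, but the answer
is no.

\begin{prop}
  \label{prop:gap}
  For every graph $G$,
  \[
    \inf_H\bigl(\vartheta(G\boxtimes H)-\alpha(G\boxtimes H)\bigr)=0 .
  \]
  If $G$ is the five-cycle $C_5$ together with an isolated vertex, no $H$
  attains the infimum.
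\end{prop}

\begin{proof}
Fix an optimal solution of (\ref{eq:theta}), put
$b_v=\|x_v\|^2/\sum_w\|x_w\|^2$, and let $\beta$ be the least positive $b_v$.
For the graph $H$ constructed above, the difference in question is at most
\[
  N-\sum_vm_v=\sum_v\bigl(Nb_v-\lfloor Nb_v\rfloor\bigr).
\]
Let $\delta>0$. Dirichlet's theorem on simultaneous approximation, applied to
the numbers $nb_v$, gives a positive multiple $q$ of $n$ and integers $k_v$
with $|qb_v-k_v|\le\delta$ for all $v$. Take $N=q+\delta/\beta$. Whenever
$b_v>0$, we have $0\le Nb_v-k_v\le\delta+\delta b_v/\beta$. So the sum is at
most $\delta(n+1/\beta)$, and $\delta$ was arbitrary.

For the second claim, recall that $\vartheta(C_5)=\sqrt5$~\cite{Lovasz} and
that $\vartheta$ is additive under disjoint union~\cite{Knuth}. Hence, for
every $H$,
\[
  \alpha(G\boxtimes H)=\alpha(C_5\boxtimes H)+\alpha(H)
  \le\sqrt5\,\vartheta(H)+\vartheta(H)=\vartheta(G\boxtimes H).
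\]
Equality would have to hold in each of the two summands, making
$\sqrt5=\alpha(C_5\boxtimes H)/\alpha(H)$ rational.
\end{proof}

\begin{remark}
This graph is the familiar example whose Shannon capacity is attained by no
finite power, also for reasons of irrationality. Here it shows that the
suprema in Theorem~\ref{thm:main} cannot be replaced by maxima.
\end{remark}

\section{The same argument for $\vartheta^-$ and $\vartheta^+$}
\label{sec:pm}
The number $\vartheta^-$ of Schrijver~\cite{Schrijver} and McEliece, Rodemich
and Rumsey~\cite{MRR}, and the number $\vartheta^+$ of Szegedy~\cite{Szegedy},
are the maxima of the ratio in (\ref{eq:theta}) under modified constraints:
\begin{align*}
  \vartheta^-(G):&\quad\ip{x_v}{x_w}=0\ \ \forall vw\in E,
                  \qquad\ip{x_v}{x_w}\ge0\ \ \forall v,w;\\
  \vartheta^+(G):&\quad\ip{x_v}{x_w}\le0\ \ \forall vw\in E .
\end{align*}
In~\cite{ADRSW}, the analogue of Theorem~\ref{thm:main} for these numbers rests
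on further characterizations of each, collected or derived in an appendix. The
proof above needs only a check of signs.

\begin{theo}[{Ac\'{\i}n \emph{et al.}~\cite[Thm.~8]{ADRSW}}]
  \label{thm:pm}
  Every graph $G$ satisfies
  \[
    \sup_H\frac{\alpha(G\boxtimes H)}{\vartheta^+(H)}=\vartheta^-(G)
    \qquad\text{and}\qquad
    \sup_H\frac{\alpha(G\boxtimes H)}{\vartheta^-(H)}=\vartheta^+(G).
  \]
\end{theo}

\begin{proof}
Run the proof of (\ref{eq:main}) with one variant for $G$ and the other for
$H$. Multiplying a vector by $1+\varepsilon>0$ preserves either set of
constraints, so (\ref{eq:stationary}) holds for the variant chosen for $G$.
For $v\ne w$, consider the product $\ip{x_v}{x_w}\ip{y_v}{y_w}$. Its factor
from the $\vartheta^-$ solution is non-negative. If that factor is positive,
then $v$ and $w$ (or their copies) are non-adjacent in the graph carrying the
$\vartheta^-$ solution. They are then adjacent in the other graph, so the other
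factor is non-positive.

Thus no cross term of $\|z\|^2$ is positive, and (\ref{eq:z}) holds with
``$\le$'' in place of ``$=$''. The rest is unchanged, giving
$\alpha(G\boxtimes H)>N-n$ and $\vartheta^\mp(G)\,\vartheta^\pm(H)\le N$.
This proves ``$\ge$'' in both identities. The reverse inequalities follow from
$\alpha(G\boxtimes H)\le\vartheta^-(G)\,\vartheta^+(H)$, proved in
Appendix~\ref{app:dual}, and the commutativity of $\boxtimes$.
\end{proof}

\section{Discussion}
\label{sec:discussion}
The construction uses just two features of the constraints in
(\ref{eq:theta}): they survive the rescaling of a single vector, and the
constraints for a graph and for its complement together make the cross terms
of $\|z\|^2$ non-positive. The first is also the key axiom in the duality theory
of theta bodies of de Carli Silva and Tun\c{c}el~\cite{dCST}. Since nothing
else is required, one argument covers $\vartheta$, $\vartheta^-$ and
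$\vartheta^+$.

If the programme for $\vartheta(G)$ has an optimal matrix $B$ with rational
diagonal, then $N$ can be chosen so that no rounding occurs, and
(\ref{eq:lovasz}) holds with equality. For vertex-transitive $G$, averaging $B$
over the automorphisms makes its diagonal constant. Then $N=n$ gives
$H=\overline G$, and we recover Lov\'asz's identity
$\vartheta(G)\,\vartheta(\overline G)=n$~\cite[Thm.~8]{Lovasz}. In view of
Proposition~\ref{prop:gap}, it would be interesting to have a combinatorial
description of the graphs that admit exact activation.

\appendix
\section{The upper bound for $\vartheta^-$ and $\vartheta^+$}
\label{app:dual}
This appendix is used only for Theorem~\ref{thm:pm}, and follows the argument
of~\cite[Lemma~7]{ADRSW}. The dual programmes for
$\vartheta^\pm$~\cite{Schrijver,Szegedy} provide symmetric matrices
$Y\succeq J$ and $Z\succeq J$, indexed by the vertices of $G$ and of $H$
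respectively, with
\begin{align*}
  &Y_{vv}=\vartheta^-(G)\ \ \forall v,\qquad
   Y_{vw}\le0\ \ \forall v\not\sim w,\\
  &Z_{aa}=\vartheta^+(H)\ \ \forall a,\qquad
   Z_{ab}=0\ \ \forall a\not\sim b,\qquad Z_{ab}\ge0\ \ \forall a,b .
\end{align*}
Then $Y\otimes Z-J\otimes J=(Y-J)\otimes Z+J\otimes(Z-J)\succeq0$. If $I$ is
independent in $G\boxtimes H$, any two distinct elements $(v,a),(w,b)$ of $I$
have $v\not\sim w$ or $a\not\sim b$, so $Y_{vw}Z_{ab}\le0$. Therefore
\[
  |I|^2\le\sum_{(v,a),(w,b)\in I}Y_{vw}Z_{ab}
  \le|I|\,\vartheta^-(G)\,\vartheta^+(H),
\]
which gives $\alpha(G\boxtimes H)\le\vartheta^-(G)\,\vartheta^+(H)$.

\end{document}
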